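\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand\ceil[1]{\left\lceil#1\right\rceil}
\newcommand\floor[1]{\left\lfloor#1\right\rfloor}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{A square-root law for the persistence probabilities\\of integrated random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be real random variables, let $S_k=\sum_{i=1}^kX_i$, and let $A_k=\sum_{j=1}^kS_j$. We prove that for independent identically distributed steps, with no assumption on their law,
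\[\PP(A_1,\ldots,A_n\geq0)^2\leq\PP(S_1,\ldots,S_n\geq0).\]
For non-zero steps that are only exchangeable and sign-invariant, we prove that
\[\frac1{4^n}\binom{2n}{n}\leq\PP(A_1,\ldots,A_n>0)\leq\PP(A_1,\ldots,A_n\geq0)\leq\frac{2}{(n+1)^{1/4}}.\]
The lower bound is attained, and the upper bound has the correct order. Among symmetric random walks, the order $n^{-1/4}$ occurs if and only if the variance is finite. The same inequalities hold for $\sum_{j=1}^kf(S_j)$ whenever $f$ is odd, non-decreasing, and vanishes only at $0$, and Sinai's $n^{-1/4}$ law holds for every such $f$ and every centered walk of finite variance. The proofs rest on a cycle formula, which also gives an exact identity of Sparre Andersen type for integrated walks.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $(X_1,\ldots,X_n)$ be a random vector in $\RR^n$, viewed as the steps of a walk with positions $S_0=0$ and $S_k=X_1+\cdots+X_k$. We study the probability that a running integral of this walk never goes below zero.
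\begin{itemize}
\item A function $f:\RR\to\RR$ is \textit{admissible} if it is non-decreasing and $f(x)$ has the same sign as $x$ for every $x$. Its \textit{dual} $f^*(x)=-f(-x)$ is also admissible, and $f^*=f$ exactly when $f$ is odd.
\item The \textit{$f$-integrated walk} is $A^f_k=\sum_{j=1}^kf(S_j)$. When $f(x)=x$, we call it the \textit{integrated walk} and write $A_k$.
\item Its \textit{weak} and \textit{strong persistence probabilities} are
\[p_n(f)=\PP(A^f_1,\ldots,A^f_n\geq0)\quad\text{ and }\quad p_n^+(f)=\PP(A^f_1,\ldots,A^f_n>0).\]
\end{itemize}
For example, $p_n(\operatorname{sgn})$ is the probability that at every time up to $n$, the walk has spent at least as long above $0$ as below it. The vector of steps is \textit{exchangeable} if its law is unchanged by permuting coordinates, and \textit{sign-invariant} if its law is unchanged by negating any set of coordinates. It is \textit{sum-distinct} if its $2^n$ subset sums are almost surely different.

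For the walk itself, symmetry alone determines the persistence probability up to a constant factor. In the next statement, the first two inequalities go back to Sparre Andersen~\cite{A}, and appear in this form in work of Balister, Donderwinkel, Groenland, Johnston, and Scott~\cite{BDGJS} and of Berger and B\'ethencourt~\cite{BB}. The third was conjectured in~\cite{BDGJS} and recently proved by I\v{l}kovi\v{c} and Yan~\cite{IY}.
\begin{theorem}[\cite{A,BDGJS,BB,IY}]\label{thm:first}
If $(X_1,\ldots,X_n)$ is exchangeable and sign-invariant, then
\[\PP(S_1,\ldots,S_n>0)\leq\frac1{4^n}\binom{2n}{n}\leq\PP(S_1,\ldots,S_n\geq0),\]
with equality throughout in the sum-distinct case. If moreover no step can be $0$, then
\[\PP(S_1,\ldots,S_n\geq0)\leq\frac1{2^n}\binom{n}{\floor{n/2}}.\]
\end{theorem}

In both~\cite{BDGJS} and~\cite{BB}, such bounds serve as a tool for integrated walks. Sinai~\cite{Si} showed that the integrated simple random walk persists with probability of order $n^{-1/4}$. The reason is that the walk makes about $\sqrt n$ excursions from $0$, whose areas are exchangeable and sign-invariant. This argument breaks down once the walk can jump over $0$. For general steps, the basic result is due to Dembo, Ding, and Gao.
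\begin{theorem}[{\cite[Theorem 1.1]{DDG}}]\label{thm:DDG}
Let $X_1,X_2,\ldots$ be independent identically distributed, with mean $0$ and $0<\EE|X_1|<\infty$. Then,
\[\PP(A_1,\ldots,A_n>0)\leq6\sqrt{30}\,\sqrt{\frac{\EE|S_{n+1}|}{(n+1)\EE|X_1|}}.\]
The two sides have the same order if $X_1$ is bounded above or has finite variance. In the latter case this order is $n^{-1/4}$.
\end{theorem}

Exact asymptotics were found by Vysotsky~\cite{V} for certain walks with memoryless upward jumps, and by Denisov and Wachtel~\cite{DW} under a moment of order $2+\delta$; see~\cite{AS} for a survey. Unlike Theorem~\ref{thm:first}, these results depend on the law of the steps. For symmetric $\alpha$-stable steps, Theorem~\ref{thm:DDG} gives the exponent $(\alpha-1)/(2\alpha)$ when $\alpha>1$ and nothing when $\alpha\leq1$, although Profeta and Simon~\cite{PS} showed that the exponent of the integrated stable process is $1/(2+\alpha)\geq1/4$. For non-linear $f$, the results we know of~\cite{BB,BBT,IK} concern processes that cannot jump over $0$. Berger and B\'ethencourt~\cite{BB} single out jumps over $0$, non-symmetric steps, and non-odd $f$ as directions for further work.

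Our main result is a distribution-free inequality for integrated walks. It needs no moments, no centering, and no symmetry.
\begin{theorem}\label{thm:main}
Let $X_1,\ldots,X_n$ be independent identically distributed real random variables, and let $f$ be admissible. Then,
\[p_n(f)\,p_n(f^*)\leq\PP(S_1,\ldots,S_n\geq0),\quad\text{ and }\quad p^+_n(f)\,p^+_n(f^*)\leq\PP(S_1,\ldots,S_n>0).\]
In particular, every random walk satisfies
\[\PP(S_1,\ldots,S_n\geq0)\leq\PP(A_1,\ldots,A_n\geq0)\leq\sqrt{\PP(S_1,\ldots,S_n\geq0)}.\]
\end{theorem}

Thus integration can at most halve the persistence exponent of a random walk. Up to the constant, this contains the upper bound in Theorem~\ref{thm:DDG} (see the remark after~(\ref{eq:max})). It follows that the square root is of the correct order for all centered walks that are bounded above or have finite variance.

Exchangeability alone is not enough for Theorem~\ref{thm:main}: a simple random walk bridge stays non-negative with probability of order $n^{-1}$, while its integral does so with probability of order $n^{-1/4}$~\cite{V,BDGJS}. With sign-invariance added, we obtain the counterpart of Theorem~\ref{thm:first} for integrated walks.
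\begin{theorem}\label{thm:exch}
Let $(X_1,\ldots,X_n)$ be exchangeable and sign-invariant, with values in $(\RR\setminus\{0\})^n$. For every odd admissible $f$,
\[\frac1{4^n}\binom{2n}{n}\leq p_n^+(f)\leq p_n(f)\leq\frac2{(n+1)^{1/4}}.\]
For $f(x)=x$, the lower bound is attained for every $n$.
\end{theorem}

The next result shows that the upper bound has the right order for every $f$, and identifies the symmetric walks that reach this order. It holds for strong persistence too, since $p^+_n(f)\geq\PP(X_1>0)p_n(f)$ for independent identically distributed steps.
\begin{theorem}\label{thm:sharp}
Let $X_1,X_2,\ldots$ be independent copies of a random variable $X$.
\begin{enumerate}[label=(\roman*)]
\item If $\EE X=0$ and $0<\EE X^2<\infty$, then there are $c,C>0$, depending only on the law of $X$, such that for every admissible $f$ and every $n\geq1$,
\[cn^{-1/2}\leq p_n(f)\,p_n(f^*)\leq Cn^{-1/2}.\]
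In particular, $p_n(f)$ has order $n^{-1/4}$ whenever $f$ is odd.
\item If $X$ is symmetric and $\EE X^2=\infty$, then $p_n(f)=o(n^{-1/4})$ for every odd admissible $f$.
\end{enumerate}
\end{theorem}

As in~\cite{BDGJS,IY}, the probabilistic statements come from counting rearrangements of a fixed sequence. Let $\rhd$ stand for either $\geq$ or $>$. A \textit{word} is a finite, possibly empty, sequence $w=(w_1,\ldots,w_n)$ of real numbers, and we write $s_k(w)=w_1+\cdots+w_k$.
\begin{itemize}
\item The word $w$ is \textit{$f$-persistent} if $\sum_{j=1}^kf(s_j(w))\rhd0$ for every $k\in[n]$.
\item It is \textit{two-way persistent} if it is $f$-persistent and $(w_n,\ldots,w_1)$ is $f^*$-persistent.
\item An index $0\leq k\leq n$ is a \textit{pivot} of $w$ if $(w_{k+1},\ldots,w_n)$ is $f$-persistent and $(w_k,\ldots,w_1)$ is $f^*$-persistent.
\end{itemize}
Given $\vec x\in\RR^n$ and $\sigma\in\mathfrak S_n$, write $\vec x_\sigma=(x_{\sigma(1)},\ldots,x_{\sigma(n)})$, and let
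\[B(\vec x)=\{\sigma:\vec x_\sigma\text{ is two-way persistent}\},\qquad P(\vec x)=\{\sigma:s_k(\vec x_\sigma)\rhd0\text{ for all }k\in[n]\}.\]
Call a cycle $(i_1\,\cdots\,i_k)$ of a permutation \textit{good} if some cyclic shift of $(x_{i_1},\ldots,x_{i_k})$ is two-way persistent.
\begin{theorem}\label{thm:det}
Let $\vec x\in\RR^n$, and let $f$ be admissible. Then, $|B(\vec x)|$ equals the number of permutations in $\mathfrak S_n$ all of whose cycles are good. Moreover,
\[|B(\vec x)|\leq|P(\vec x)|.\]
\end{theorem}
The inequality does not come from an inclusion. For $f(x)=x$, the word $(2,-3,2)$ is two-way persistent but has a negative partial sum.

We record two further consequences. The first is an analogue of Sparre Andersen's formula
\begin{equation}\label{eq:SA}
\sum_{n=0}^\infty\PP(S_1,\ldots,S_n\geq0)z^n=\exp\left(\sum_{n=1}^\infty\PP(S_n\geq0)\frac{z^n}n\right).
\end{equation}
When $f$ is odd, it expresses the generating function of $p_n(f)$ as a square root. The second gives explicit bounds for symmetric walks, which may have zero steps.
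\begin{corollary}\label{cor:identity}
Let $X_1,X_2,\ldots$ be independent identically distributed, let $f$ be admissible, and let $\rhd$ be $\geq$. Let $\gamma_n$ be the probability that some cyclic shift of $(X_1,\ldots,X_n)$ is two-way persistent, and let $d_n$ be the probability that $(X_1,\ldots,X_n)$ has a pivot. Then, for $|z|<1$,
\[\left(\sum_{n=0}^\infty p_n(f)z^n\right)\left(\sum_{n=0}^\infty p_n(f^*)z^n\right)=\left(\sum_{n=0}^\infty d_nz^n\right)\exp\left(\sum_{n=1}^\infty\gamma_n\frac{z^n}{n}\right).\]
\end{corollary}

\begin{corollary}\label{cor:sym}
Let $X_1,\ldots,X_n$ be independent copies of a symmetric random variable $X$ with $\PP(X\neq0)=q>0$. For every odd admissible $f$,
\[p_n^+(f)\leq(\pi n)^{-1/4},\quad\text{ and }\quad p_n(f)\leq(q(n+1))^{-1/4}.\]
\end{corollary}

Several ingredients are borrowed. The counting lemma behind Theorem~\ref{thm:det} is a labeled form of a classical fact about factorizations of free monoids and circular codes~\cite{Sch,BPR}, and it contains the Bohnenblust--Spitzer identity~\cite{Sp}. Bassan, Donderwinkel, and Kolesnik~\cite{BDK} used a related cyclic argument for simple bridges of area zero. Applying Harris's inequality to a forward and a backward event is an idea from Peres's work on points of increase~\cite{P}. Gluing two persistent paths back to back is central to~\cite{DDG}, and our lower bound in Theorem~\ref{thm:sharp}(i) adapts the argument given there. The new point is that two-way persistent words satisfy the hypotheses of the counting lemma for arbitrary real steps, and that their sums are non-negative. This replaces the decomposition into excursions.

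We have not found the best constant in Theorem~\ref{thm:exch}, and we do not know whether the simple random walk is the exact maximizer there, as it is in Theorem~\ref{thm:first}. Our method also needs $f$ to be monotone.

Section~\ref{sec:prelim} collects the basic properties of persistent words and deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:det}. Sections~\ref{sec:det},~\ref{sec:exch}, and~\ref{sec:sharp} contain the proofs of Theorems~\ref{thm:det},~\ref{thm:exch}, and~\ref{thm:sharp}, in this order. The two corollaries are derived in Section~\ref{sec:cor}.

\section{Preliminary results}\label{sec:prelim}
Fix an admissible $f$ and a choice of $\rhd$. We write $uv$ for the concatenation of words $u$ and $v$, $|w|$ for the length of $w$, and $a_k(w)=\sum_{j=1}^kf(s_j(w))$.
\begin{itemize}
\item Let $\cF$ be the set of $f$-persistent words.
\item Let $\cG$ be the set of words whose reversal is $f^*$-persistent.
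\item Let $\cM=\cF\cap\cG$ be the set of two-way persistent words.
\end{itemize}
All three sets contain the empty word. An index $k$ is a pivot of $w$ exactly when $w=uv$ with $|u|=k$, $u\in\cG$, and $v\in\cF$.

\begin{lemma}\label{lemma:words}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item Prefixes of words in $\cF$ lie in $\cF$, and suffixes of words in $\cG$ lie in $\cG$.
\item Increasing a letter preserves membership of $\cF$, and also of $\cG$.
\item If $w\in\cM$ has length $n\geq1$, then $s_n(w)\rhd0$.
\item If $u\in\cG$, $w\in\cM$, and $v\in\cF$, then $uw\in\cG$ and $wv\in\cF$. In particular, $\cM$ is closed under concatenation.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds by definition, and (ii) holds because $f$ and $f^*$ are non-decreasing.

For (iii), write $s_j=s_j(w)$. The last of the conditions defining $w\in\cG$ is
\[\sum_{j=1}^nf^*(s_n-s_{n-j})=-\sum_{j=0}^{n-1}f(s_j-s_n)\rhd0.\]
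If $s_n\leq0$, then by monotonicity,
\[\sum_{j=0}^{n-1}f(s_j-s_n)\geq f(-s_n)+\sum_{j=1}^{n-1}f(s_j)=a_n(w)+f(-s_n)-f(s_n).\]
Since $a_n(w)\rhd0$, the right-hand side is positive if $s_n<0$, and also if $s_n=0$ and $\rhd$ is $>$. Either case contradicts the previous display, so $s_n\rhd0$.

For (iv), let $n=|w|$, so that $s_n(w)\geq0$ by (iii). For every $k\in[|v|]$,
\[a_{n+k}(wv)=a_n(w)+\sum_{j=1}^kf(s_n(w)+s_j(v))\geq a_n(w)+a_k(v)\rhd0.\]
Hence $wv\in\cF$. The same computation for $f^*$ and the reversed words gives $uw\in\cG$.
\end{proof}

We will use Harris's inequality~\cite{H} in the following form. If two events are both increasing, or both decreasing, in a finite family of independent real random variables, then the probability of their intersection is at least the product of their probabilities.

\begin{lemma}\label{lemma:reduction}
Theorem~\ref{thm:det} implies that for every exchangeable $(X_1,\ldots,X_n)$,
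\begin{equation}\label{eq:M}
\PP((X_1,\ldots,X_n)\in\cM)\leq\PP(S_1,\ldots,S_n\rhd0).
\end{equation}
It also implies Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
By exchangeability, the two sides of~(\ref{eq:M}) are $\EE|B(X_1,\ldots,X_n)|/n!$ and $\EE|P(X_1,\ldots,X_n)|/n!$. This gives the first statement.

Now let the steps be independent identically distributed, and let $\rhd$ be $\geq$. The word $(X_1,\ldots,X_n)$ lies in $\cF$ with probability $p_n(f)$. Its reversal has the same law, so it lies in $\cG$ with probability $p_n(f^*)$. Both events are increasing by Lemma~\ref{lemma:words}(ii), so by Harris's inequality,
\begin{equation}\label{eq:harris}
p_n(f)\,p_n(f^*)\leq\PP((X_1,\ldots,X_n)\in\cM).
\end{equation}
Together with~(\ref{eq:M}), this is the first inequality of Theorem~\ref{thm:main}. Taking $\rhd$ to be $>$ gives the second. The last statement follows by taking $f(x)=x$, since a non-negative walk has a non-negative integral.
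\end{proof}

The last two lemmas of this section are consequences of Theorem~\ref{thm:first}.
\begin{lemma}\label{lemma:lower}
The lower bound in Theorem~\ref{thm:exch} holds, and is attained when $f(x)=x$.
\end{lemma}
\begin{proof}
If $S_1,\ldots,S_n\geq0$, then $S_1>0$ as $X_1\neq0$, so $A_k^f\geq f(S_1)>0$ for every $k\in[n]$. The bound now follows from Theorem~\ref{thm:first}.

For equality, let $(X_1,\ldots,X_n)$ be a uniformly random signed permutation of $L,L^2,\ldots,L^n$, where $L=n+2$. Suppose that $S_k<0$, and let $X_i$ be the step of largest absolute value among the first $k$. The absolute values of the others sum to less than $|X_i|/(n+1)$. Hence $X_i<0$, and
\[A_i=\sum_{j=1}^i(i-j+1)X_j\leq-|X_i|+\frac{n|X_i|}{n+1}<0.\]
Therefore $A_1,\ldots,A_n\geq0$ only if $S_1,\ldots,S_n\geq0$. The vector is sum-distinct, so this has probability $4^{-n}\binom{2n}{n}$.
\end{proof}

\begin{lemma}\label{lemma:bound}
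If $(X_1,\ldots,X_n)$ is exchangeable and sign-invariant with non-zero steps, then $\PP(S_1,\ldots,S_n\geq0)\leq(n+1)^{-1/2}$. If the steps are independent copies of a symmetric $X$ with $\PP(X\neq0)=q>0$, then $\PP(S_1,\ldots,S_n\geq0)\leq(q(n+1))^{-1/2}$.
\end{lemma}
\begin{proof}
For $n\in\{2j-1,2j\}$, the last bound in Theorem~\ref{thm:first} equals $g_j=4^{-j}\binom{2j}{j}$. We have $(2j+1)g_j^2=\prod_{i=1}^j(1-1/(4i^2))\leq1$, which proves the first statement. For the second, condition on the set of non-zero steps, whose size $N$ has the $\operatorname{Bin}(n,q)$ distribution. By the first statement and Jensen's inequality, the probability is at most $(\EE[1/(N+1)])^{1/2}\leq(q(n+1))^{-1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}
The idea is that a two-way persistent word splits uniquely into irreducible two-way persistent words, and so does a good cycle. A given collection of $r$ irreducible words can be arranged in a line in $r!$ ways, and into cycles in $r!$ ways, which yields the cycle formula. The inequality then holds because a good cycle has non-negative sum.

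We state the counting step for general classes of words, since it will be used twice.
\begin{lemma}\label{lemma:cycle}
Let $\cF'$ be a set of words closed under taking prefixes, and let $\cG'$ be a set of words closed under taking suffixes. Suppose that $\cM'=\cF'\cap\cG'$ contains the empty word and is closed under concatenation. Then, for every $\vec x\in\RR^n$, the following two numbers are equal.
\begin{enumerate}[label=(\alph*)]
\item The number of $\sigma\in\mathfrak S_n$ with $\vec x_\sigma\in\cM'$.
\item The number of $\sigma\in\mathfrak S_n$ such that for each cycle $(i_1\,\cdots\,i_k)$ of $\sigma$, some cyclic shift of $(x_{i_1},\ldots,x_{i_k})$ lies in $\cM'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each letter $x_i$ carries its label $i$, so that all letters are distinguishable. Call a non-empty word in $\cM'$ \textit{irreducible} if it is not a concatenation of two non-empty words in $\cM'$.

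For a word $w\in\cM'$, a \textit{cut} is a position at which $w$ splits as $uv$ with $u,v\in\cM'$. The two ends of $w$ are cuts. For a cyclic word, a \textit{cut} is a gap between cyclically consecutive letters such that the word read once around from this gap lies in $\cM'$.

\begin{claim}\label{claim:unique}
Every word in $\cM'$, and every cyclic word with at least one cut, can be split into irreducible words in exactly one way.
\end{claim}
\begin{proof}
We make two observations, valid in both cases. First, in any splitting into words of $\cM'$, every splitting point is a cut, because $\cM'$ is closed under concatenation.

Second, the piece $y$ running from one cut to another lies in $\cM'$. In the linear case, $y$ is a prefix of the part of $w$ after the first cut, and a suffix of the part before the second. In the cyclic case, $y$ is a prefix of the word read from the first cut, and a suffix of the word read from the second. All of these words lie in $\cM'$, so $y\in\cF'\cap\cG'$.

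Now split at all cuts. The pieces lie in $\cM'$ by the second observation, or by definition if a cyclic word has only one cut. They are irreducible, since a finer splitting would produce a new cut by the first observation. Conversely, a splitting into irreducible words uses only cuts. If it missed one, this cut would divide a piece into two non-empty words of $\cM'$ by the second observation, which is impossible.
\end{proof}

Consider a set of $r$ irreducible words whose labels partition $[n]$. Concatenating them in any of the $r!$ orders gives a permutation counted in (a). Alternatively, take any of the $r!$ permutations of these $r$ words, and concatenate the words around each of its cycles. This gives a permutation of $[n]$ counted in (b). By Claim~\ref{claim:unique}, each permutation counted in (a) or in (b) arises exactly once in the corresponding way. Hence both numbers equal the sum of $r!$ over all such sets of irreducible words.
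\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lemma:words}(i) and (iv), Lemma~\ref{lemma:cycle} applies to $\cF$ and $\cG$. This gives the formula for $|B(\vec x)|$.

Next, apply Lemma~\ref{lemma:cycle} with $\cF'$ the set of words all of whose non-empty prefixes have sum $\rhd\,0$, and $\cG'$ the set of all words. A word $w$ of length $k\geq1$ has a cyclic shift in $\cF'$ if and only if $s_k(w)\rhd0$. Indeed, the condition is clearly necessary, and when it holds we may start reading just after the last $j\in\{0,\ldots,k-1\}$ that minimizes $s_j(w)$. We recover the Bohnenblust--Spitzer identity: $|P(\vec x)|$ is the number of permutations each of whose cycles $C$ satisfies $\sum_{i\in C}x_i\rhd0$.

By Lemma~\ref{lemma:words}(iii), every good cycle satisfies this condition. Therefore $|B(\vec x)|\leq|P(\vec x)|$.
\end{proof}

From now on, $\rhd$ is $\geq$. For independent identically distributed steps, let $b_n=\PP((X_1,\ldots,X_n)\in\cM)$, and let $\gamma_n$ be as in Corollary~\ref{cor:identity}. Different cycles of a permutation involve independent steps, so Theorem~\ref{thm:det} gives $n!\,b_n=\sum_{\sigma\in\mathfrak S_n}\prod_C\gamma_{|C|}$, where $C$ runs over the cycles of $\sigma$. By the exponential formula,
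\begin{equation}\label{eq:B}
\sum_{n=0}^\infty b_nz^n=\exp\left(\sum_{n=1}^\infty\gamma_n\frac{z^n}{n}\right)\qquad(|z|<1).
\end{equation}
The same reasoning applied to $|P(\vec x)|$ gives~(\ref{eq:SA}).

\section{Proof of Theorem~\ref{thm:exch}}\label{sec:exch}
Harris's inequality is not available for exchangeable steps, so we put the forward and backward events on disjoint sets of steps, one on each side of a pivot. For $f(x)=x$, pivots correspond to edges of the graph of the integrated walk that lie on its convex minorant. We first bound the expected number of pivots. An induction then deals with the dependence between the two sides.

\begin{lemma}\label{lemma:pivot}
Let $(X_1,\ldots,X_n)$ be exchangeable, and let $V$ be its number of pivots. Then,
\[\EE V=\sum_{\ell=0}^n\PP\big((X_1,\ldots,X_\ell)\in\cM\text{ and }(X_{\ell+1},\ldots,X_n)\text{ has a pivot}\big)\leq\sum_{\ell=0}^n\PP(S_1,\ldots,S_\ell\geq0).\]
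\end{lemma}
\begin{proof}
The inequality follows from~(\ref{eq:M}). For the equality, fix $n$ labeled letters. Call $(u,w,v)$ a \textit{valid triple} if these three words together use each letter once, $u\in\cG$, $w\in\cM$, $v\in\cF$, and $u$ cannot be written as $u'u''$ with $u'\in\cG$, $u''\in\cF$, and $u''$ non-empty.

Suppose that $u\in\cG$, $w\in\cM$, and $v\in\cF$. By Lemma~\ref{lemma:words}(iv), both $|u|$ and $|uw|$ are pivots of $uwv$. Moreover, if $u=u'u''$, then $|u'|$ is a pivot of $uwv$ if and only if $u'\in\cG$ and $u''\in\cF$. Necessity follows from Lemma~\ref{lemma:words}(i). For sufficiency, $u''$ is a suffix of $u$, so $u''\in\cM$, and hence $u''wv\in\cF$ by Lemma~\ref{lemma:words}(iv). Thus the last condition in the definition of a valid triple says that $|u|$ is the first pivot of $uwv$. Taking $w$ empty, it also says that $|u|$ is the first pivot of $uv$.

By Lemma~\ref{lemma:words}(i), the piece of a word between two of its pivots lies in $\cM$. It follows that $(u,w,v)\mapsto(uwv,|uw|)$ is a bijection from valid triples to orderings of the letters with a marked pivot; the inverse splits at the first pivot and at the marked one. Likewise, $(u,w,v)\mapsto(wuv,|w|)$ is a bijection from valid triples to pairs consisting of an ordering and an index $\ell$, such that the first $\ell$ letters form a word in $\cM$ and the remaining word has a pivot. So these two sets have the same size. Apply this to the letters $X_1,\ldots,X_n$, divide by $n!$, and take expectations.
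\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exch}]
By Lemma~\ref{lemma:lower}, only the upper bound remains. Fix $f$, and use induction on $n$. The bound is trivial for $n=1$, so let $n\geq2$, and put
\[m=\floor{n/2},\qquad\mu=2(m+1)^{-1/4}.\]
The vector $(X_1,\ldots,X_{2m})$ is exchangeable and sign-invariant, and $p_n(f)\leq p_m(f)$. We will show that $p_m(f)\leq3\mu/4$. The law of $(X_1,\ldots,X_{2m})$ is a mixture of laws of uniformly random signed permutations of fixed positive numbers $x_1,\ldots,x_{2m}$, so we may assume that it is one of these.

Let $J\subset[2m]$ be the set of labels used by the first $m$ steps, and let
\[\alpha=\PP((X_1,\ldots,X_m)\in\cG\mid J),\qquad\beta=\PP((X_{m+1},\ldots,X_{2m})\in\cF\mid J).\]
Given $J$, the two halves are independent, and each is exchangeable and sign-invariant. Since $f$ is odd, $\cG$ consists of the reversals of words in $\cF$. Therefore $\EE\alpha=\EE\beta=p_m(f)$, and $\alpha,\beta\leq\mu$ by the induction hypothesis.

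\begin{claim}\label{claim:product}
$\EE(\alpha\beta)\leq\mu^2/2$.
\end{claim}
\begin{proof}
By conditional independence, $\EE(\alpha\beta)$ is the probability that $m$ is a pivot of $(X_1,\ldots,X_{2m})$. Let $0\leq k\leq m$. By Lemma~\ref{lemma:words}(i), this event implies that $k$ is a pivot of $(X_{m-k+1},\ldots,X_{2m-k})$, a word with the same law as $(X_1,\ldots,X_m)$. Summing over $k$, and using Lemmas~\ref{lemma:pivot} and~\ref{lemma:bound}, we get
\[(m+1)\,\EE(\alpha\beta)\leq\sum_{\ell=0}^m\PP(S_1,\ldots,S_\ell\geq0)\leq\sum_{\ell=0}^m\frac1{\sqrt{\ell+1}}\leq2\sqrt{m+1}.\]
Since $\mu^2=4/\sqrt{m+1}$, the claim follows.
\end{proof}

Taking expectations in $(\mu-\alpha)(\mu-\beta)\geq0$ gives $2\mu\,p_m(f)\leq\mu^2+\EE(\alpha\beta)\leq3\mu^2/2$. Hence $p_m(f)\leq3\mu/4$. As $n+1\leq2(m+1)$ and $\frac34\cdot2^{1/4}<1$, we conclude that $p_n(f)\leq2(n+1)^{-1/4}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
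The two parts use different arguments. With finite variance, each level crossed by the walk produces an approximate pivot, and this bounds $p_n(f)p_n(f^*)$ from below. With infinite variance, a single large step often prevents a cycle of positive sum from being good. This makes~(\ref{eq:B}) of smaller order than~(\ref{eq:SA}) as $z\uparrow1$.

\subsection{Finite variance}
For the upper bound, let $M_k=\max(S_0,\ldots,S_k)$ and $X^+=\max(X,0)$. We have $M_{k+1}-M_k\geq X_{k+1}^+\mathbf 1(S_k=M_k)$, and $\PP(S_k=M_k)=\PP(S_1,\ldots,S_k\geq0)$ by reversal. Summing over $0\leq k\leq n$ gives
\begin{equation}\label{eq:max}
\PP(S_1,\ldots,S_n\geq0)\leq\frac{\EE M_{n+1}}{(n+1)\,\EE X^+}.
\end{equation}
By Doob's inequality, $\EE M_{n+1}\leq2\sqrt{(n+1)\EE X^2}$. The upper bound in Theorem~\ref{thm:sharp}(i) now follows from Theorem~\ref{thm:main}. We remark that~(\ref{eq:max}) needs only a first moment, and that $\EE M_{n+1}\leq270\,\EE|S_{n+1}|$, as shown in~\cite{DDG}. This is how Theorem~\ref{thm:main} implies the upper bound in Theorem~\ref{thm:DDG}.

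For the lower bound, all constants and thresholds will depend only on the law of $X$. For $x\geq0$, let
\[u_n(x)=\PP\left(\sum_{j=0}^kf(x+S_j)\geq0\text{ for all }0\leq k\leq n\right),\]
and define $u_n^*(x)$ in the same way using $f^*$.

\begin{lemma}\label{lemma:levels}
There is $c_1>0$ such that $\EE[X^+u_n(X^+)u_n^*(X^+)]\geq c_1n^{-1/2}$ for all large $n$.
\end{lemma}
\begin{proof}
Let $E$ be the event that $S_j<\sqrt n$ for $0\leq j\leq n$, and $S_j>2\sqrt n$ for $2n\leq j\leq3n$. By Donsker's theorem, $\PP(E)\geq c_1$ for some $c_1>0$ and all large $n$. For $n<i\leq2n$, let $E_i$ be the event that for all $0\leq k\leq n$,
\[\sum_{j=0}^kf(X_i+S_{i+j}-S_i)\geq0\quad\text{ and }\quad\sum_{j=0}^kf^*(X_i+S_{i-1}-S_{i-1-j})\geq0.\]
Given $X_i=x\geq0$, this event has probability $u_n(x)u^*_n(x)$.

Suppose that $E$ holds, and let $t\in[\sqrt n,2\sqrt n]$. Choose $i\in\{0,\ldots,3n+1\}$ minimizing $\sum_{0\leq j<i}f(S_j-t)$. The terms with $j\leq n$ are negative and those with $j\geq2n$ are positive, so $n<i\leq2n$. By minimality, for all $0\leq k\leq n$,
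\[\sum_{j=0}^kf(S_{i+j}-t)\geq0\quad\text{ and }\quad\sum_{j=0}^kf^*(t-S_{i-1-j})\geq0.\]
Taking $k=0$ gives $S_{i-1}\leq t\leq S_i$. Hence $S_i-t\leq X_i$ and $t-S_{i-1}\leq X_i$, so $E_i$ holds by monotonicity.

Thus, on $E$, the intervals $[S_{i-1},S_i]$ for which $X_i\geq0$ and $E_i$ holds cover $[\sqrt n,2\sqrt n]$. This gives $\sqrt n\,\mathbf 1_E\leq\sum_{i=n+1}^{2n}X_i^+\mathbf 1_{E_i}$, and we take expectations.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}(i)]
By the central limit theorem, there are $c_2>0$ and $\ell_0\geq1$ such that $\PP(S_\ell\geq\sqrt\ell)\geq c_2$ for all $\ell\geq\ell_0$. For $x\geq0$, let $\ell=\ell(x)=\max(\ell_0,\ceil{x^2})$.

Suppose that the first $\ell$ steps form an $f$-persistent word with $S_\ell\geq x$, and that the next $n$ steps satisfy the event defining $u_n(x)$. Then, for $0\leq k\leq n$,
\[A^f_{\ell+k}\geq A^f_{\ell-1}+\sum_{j=0}^kf(x+S_{\ell+j}-S_\ell)\geq0,\]
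where $A_0^f=0$. By independence and Harris's inequality, $p_n(f)\geq p_{\ell+n}(f)\geq c_2\,p_\ell(f)\,u_n(x)$. The same holds for $f^*$. Writing
\[\psi_n=\frac1{\sqrt n\,p_n(f)p_n(f^*)},\]
we obtain
\[\sqrt n\,u_n(x)u_n^*(x)\leq\frac{\sqrt{\ell(x)}\,\psi_{\ell(x)}}{c_2^2\,\psi_n}.\]

Insert this bound into Lemma~\ref{lemma:levels} for $X\leq\sqrt n$, and use $u_n,u_n^*\leq1$ for $X>\sqrt n$. Since $\sqrt n\,\EE[X;X>\sqrt n]\leq\EE[X^2;X>\sqrt n]\to0$, there is $n_0\geq\ell_0$ such that for all $n\geq n_0$,
\begin{equation}\label{eq:psi}
\frac{c_1c_2^2}{2}\,\psi_n\leq\EE\left[X\sqrt{\ell(X)}\,\psi_{\ell(X)};\ 0<X\leq\sqrt n\right].
\end{equation}
As the variance is finite, we can choose $K>0$ with $\EE[X\sqrt{\ell(X)};X>K]\leq c_1c_2^2/4$.

Let $n\geq n_0$ satisfy $\psi_n=\max_{m\leq n}\psi_m$. On the event in~(\ref{eq:psi}) we have $\ell(X)\leq n$, so the part with $X>K$ contributes at most $c_1c_2^2\psi_n/4$. Hence,
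\[\frac{c_1c_2^2}{4}\,\psi_n\leq K\sqrt{\ell(K)}\max_{m\leq\ell(K)}\psi_m.\]
For every $m$, we have $\psi_m\leq\PP(X\geq0)^{-2m}$, whatever $f$ is. This bounds the right-hand side, and also bounds $\psi_m$ for $m<n_0$. Therefore the running maximum of $(\psi_n)$ is at most a constant depending only on the law of $X$, which is the required lower bound.
\end{proof}

\subsection{Infinite variance}
In this subsection, $X$ is symmetric with $\EE X^2=\infty$, and $f$ is odd. Let $q=\PP(X\neq0)$.

\begin{lemma}\label{lemma:nopivot}
There is $c_0>0$ such that for all large $n$, the word $(X_1,\ldots,X_n)$ has no pivot with probability at least $c_0$.
\end{lemma}
\begin{proof}
Let $m=\floor{n/40}$, and divide the steps into $40$ consecutive blocks, each of length $m$ or $m+1$. Let $D$ be a median of $\max_{j\leq m}|S_j|$. For large $n$, we have $m\geq9$ and $D>0$. By L\'evy's maximal inequality and symmetry, $\PP(S_m\leq-D)\geq1/8$.

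Call a block \textit{descending} if its sum is at most $-D$, and every sum of consecutive steps inside it is at most $2D$. Both conditions are decreasing events. For a block of length $m$, the second has probability at least $1/2$, so by Harris's inequality the block is descending with probability at least $1/16$. Appending a non-positive step preserves this property, so a block of length $m+1$ is descending with probability at least $1/32$. Thus all blocks are descending with probability at least $c_0=32^{-40}$. We show that there is then no pivot.

A run of consecutive steps containing exactly $s$ whole blocks has sum at most $(4-s)D$. So every run has sum at most $4D$. A run of length at least $9(m+1)$ contains at least $8$ whole blocks, and so has sum at most $-4D$. Let $w$ be a run of length $L\geq20m$, read in either direction. As $f$ is odd and non-decreasing,
\[a_L(w)\leq(9m+8)f(4D)-(L-9m-8)f(4D)\leq(16-2m)f(4D)<0.\]
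Every index has at least $20m$ steps on one of its two sides, so no index is a pivot.
\end{proof}

We use the truncated second moment
\[Q(t)=\EE\min(X^2/t^2,1)=\PP(|X|>t)+\frac{U(t)}{t^2},\quad\text{ where }\quad U(t)=\EE[X^2;|X|\leq t].\]
With $Q(0)=q$, this function is positive, continuous, and non-increasing on $[0,\infty)$, and it tends to $0$ at infinity. The following fact is of a standard kind.

\begin{lemma}\label{lemma:Q}
$\EE[1/Q(|X|)]=\infty$.
\end{lemma}
\begin{proof}
Suppose not. Then $\varepsilon(t)=\EE[1/Q(|X|);|X|>t]$ tends to $0$. Since $\PP(|X|>t)\leq\varepsilon(t)Q(t)$, we have $Q(t)\leq2U(t)/t^2$ for all large $t$. For such $t$ and any $T>t$,
\[\varepsilon(t)\geq\EE\left[\frac{X^2}{2U(|X|)};\ t<|X|\leq T\right]\geq\frac{U(T)-U(t)}{2U(T)}.\]
As $U(T)\to\infty$, this gives $\varepsilon(t)\geq1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
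Let $\delta_n=\PP(S_n\geq0)-\gamma_n$. By Lemma~\ref{lemma:words}(iii), $\delta_n$ is the probability that $S_n\geq0$ and no cyclic shift of $(X_1,\ldots,X_n)$ lies in $\cM$. We first show that $\sum_n\delta_n/n=\infty$.

For large $n$, choose $t_n$ with $Q(t_n)=c_0/(2n)$, and let $v=(X_2,\ldots,X_n)$. By a union bound and Chebyshev's inequality for the truncated steps, the probability that some letter of $v$, or the sum of $v$, exceeds $t_n$ in absolute value is at most $nQ(t_n)=c_0/2$. So by Lemma~\ref{lemma:nopivot}, with probability at least $c_0/2$, neither of these happens and $v$ has no pivot.

Suppose that in addition $X_1>t_n$. Then $S_n>0$. Every cyclic shift of $(X_1,\ldots,X_n)$ has the form $v''X_1v'$ with $v=v'v''$. If it lay in $\cM$, then $v''\in\cF$ and $v'\in\cG$ by Lemma~\ref{lemma:words}(i), so $v$ would have a pivot. Thus the event counted by $\delta_n$ occurs. That event is invariant under cyclic shifts, and the $n$ shifts of our construction are disjoint, since exactly one letter exceeds $t_n$. Therefore,
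\[\frac{\delta_n}{n}\geq\frac{c_0}{2}\,\PP(X>t_n)=\frac{c_0}4\,\PP(|X|>t_n)\geq\frac{c_0}4\,\PP\left(\frac1{Q(|X|)}>\frac{2n}{c_0}\right).\]
By Lemma~\ref{lemma:Q}, the sum of the right-hand side over $n$ diverges.

Now~(\ref{eq:SA}),~(\ref{eq:B}), and Lemma~\ref{lemma:bound} give, as $z\uparrow1$,
\[\sum_{k=0}^\infty b_kz^k=\left(\sum_{k=0}^\infty\PP(S_1,\ldots,S_k\geq0)z^k\right)\exp\left(-\sum_{k=1}^\infty\delta_k\frac{z^k}k\right)=o\left((1-z)^{-1/2}\right).\]
By~(\ref{eq:harris}), $b_k\geq p_k(f)^2\geq p_n(f)^2$ for all $k\leq n$. Taking $z=1-1/n$ yields $n\,p_n(f)^2=o(\sqrt n)$, that is, $p_n(f)=o(n^{-1/4})$.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}
\begin{proof}[Proof of Corollary~\ref{cor:identity}]
By independence, $k$ is a pivot of $(X_1,\ldots,X_n)$ with probability $p_k(f^*)p_{n-k}(f)$. The equality in Lemma~\ref{lemma:pivot} therefore reads
\[\sum_{k=0}^np_k(f^*)\,p_{n-k}(f)=\sum_{\ell=0}^nb_\ell\,d_{n-\ell},\]
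where all four sequences equal $1$ at index $0$. Multiply by $z^n$, sum over $n$, and apply~(\ref{eq:B}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Since $f^*=f$, Theorems~\ref{thm:main} and~\ref{thm:first} give
\[p_n^+(f)^2\leq\PP(S_1,\ldots,S_n>0)\leq\frac1{4^n}\binom{2n}{n}\leq\frac1{\sqrt{\pi n}}.\]
Similarly, Theorem~\ref{thm:main} and Lemma~\ref{lemma:bound} give $p_n(f)^2\leq(q(n+1))^{-1/2}$.
\end{proof}

\end{document}
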